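# Matrix nonlinear Schrödinger equations on the line: indefinite coupling and bounded initial data without decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the matrix equations $iu_t+u_{xx}+2uGu^*Hu=0$, with $G$ and $H$ hermitian and invertible, have a global solution for every smooth bounded initial function. This happens if and only if one of the matrices $G$, $H$ is definite. In that case eight bounded derivatives suffice, and nothing is assumed about the size of the data, their spectrum, or their behaviour at infinity. In particular, the result holds for the Manakov system with any number of components and any combination of focusing and defocusing signs. The solution is expressed through the inverse of an indefinite selfadjoint operator which is monotone in $x$.

## 1. Introduction

Let $G$ and $H$ be invertible hermitian matrices of orders $n$ and $m$. Consider the Cauchy problem
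$$
iu_t+u_{xx}+2uGu^*Hu=0,\qquad u(x,0)=q(x),\quad x\in\mathbb R, \tag{1.1}
$$
for an $m\times n$ matrix function $u$. We take $q$ in $W^{k,\infty}$, the space of functions whose derivatives of orders $0,\dots,k$ are bounded, normed by the largest of their supremum norms. We call $u$ a *bounded solution* on a time interval if $u$, $u_x$, $u_{xx}$, $u_t$ are continuous, satisfy (1.1), and are bounded as long as $t$ stays in a compact subinterval.

For $m=n=1$ equation (1.1) is the cubic Schrödinger equation. For $m=1$ and diagonal $G$ it becomes, after scaling, the *Manakov system* [14, 13]
$$
i\partial_tu_j+\partial_x^2u_j+2\Big(\sum_{l=1}^n g_l|u_l|^2\Big)u_j=0,\qquad g_l=\pm1,\quad j=1,\dots,n. \tag{1.2}
$$
This system is called focusing if all $g_l$ are positive, defocusing if all are negative, and mixed otherwise.

For square integrable data, global existence for (1.2) follows from the conservation of mass, as in [21]. For data that are only bounded the mass is infinite, and global existence has long been a problem even in the scalar case; see [3, 17]. The scalar problem has been treated recently. Klaus [8] proved global well-posedness of the defocusing equation in the modulation space $M^{\infty,1}$, and Kotani, Wang, Xu and Zhang [10] constructed global flows without decay assumptions. Earlier, Kotani [9] had constructed non-decaying solutions of the Korteweg–de Vries equation from Weyl functions.

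For systems, the results known to us concern special data, such as data with limits at infinity [2, 5], finite gap data [4], and Darboux transforms of plane waves [12]. The mixed case presents a difficulty which has no scalar counterpart. The kinetic energy density $\sum g_l|\partial_xu_l|^2$ is indefinite, and the associated linear system has neither the selfadjointness of the defocusing case nor the unitary transfer matrices of the focusing case.

Our main result is the following theorem.

**Theorem 1.1.** *Assume that at least one of the matrices $G$, $H$ is positive or negative definite. Then for each $q\in W^{8,\infty}$ the problem (1.1) has a unique bounded solution $u$ on $-\infty<t<\infty$.*

*If $s\ge2$ is an integer and $\|q\|_{W^{2s+4,\infty}}\le M$, then the derivatives $\partial_x^j\partial_t^lu$ with $j+2l\le s$ are continuous, and on $\mathbb R\times[-T,T]$ they are bounded by a constant depending only on $G,H,s,M,T$. If $q$ is almost periodic in the sense of Bohr, then so is $u(\cdot,t)$ for every $t$.*

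The hypothesis is automatic when $m=1$. Thus (1.2) is globally solvable for all $n$, all signs, and all data in $W^{8,\infty}$, for instance for all smooth quasi-periodic data of any size and with any frequencies. In the matrix case the hypothesis is necessary.

**Theorem 1.2.** *If both $G$ and $H$ are indefinite, then there is a real analytic periodic $q$ for which the solution of (1.1) becomes unbounded in finite time.*

We make no claim of novelty for $m=n=1$. The number of derivatives in Theorem 1.1 has not been optimized, and the bounds come from compactness, so they give no rate of growth in $T$. Theorem 1.2 is an elementary complement, in line with the observations on indefinite reductions in [6, 20].

The solution will be obtained in the form $u=\Phi S^{-1}\Gamma^*G$, where $S=S(x,t)$ is a selfadjoint operator satisfying an operator identity. Formulas of this type, valid at the points where $S$ is invertible, belong to the method of operator identities [19, 18]; see also [15, 16]. To attach such an operator to an arbitrary $q$ we use the $\bar\partial$-method [1], together with Kotani's idea [9] of working with Weyl functions outside a narrowing neighbourhood of the spectral axis. The new point is the proof that $S(x,t)$ is invertible everywhere. The operator $S$ has no sign, but $\partial_xS\ge0$. We show that at a first singular time this forces one vector to lie in the kernel of $S$ on arbitrarily long intervals of $x$. A limit of translates of $q$ then contradicts Liouville's theorem.

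Five sections follow. In Section 2 the linear system associated with $q$ is brought to block diagonal form outside a thin set. The operator $S$ and the formula for $u$ are the subject of Section 3. Section 4 contains a general fact about monotone operator functions, which is applied in Section 5 to prove Theorem 1.1. Theorem 1.2 is proved in Section 6.

## 2. Block diagonalization of the linear system

Replacing $u$ by $CuD$, with $C$ and $D$ invertible, replaces $G$ and $H$ by arbitrary congruent matrices. Passing to the transpose of $u$ replaces $(G,H)$ by $(H^{\mathsf T},G^{\mathsf T})$, and the pairs $(G,H)$ and $(-G,-H)$ give the same equation. Hence in proving Theorem 1.1 we may assume that
$$
H=I_m,\qquad G=G^*=G^{-1}.
$$
This is assumed in Sections 2, 3 and 5.

Fix $s\ge2$ and $M>0$, put $k=2s+4$, and let $\mathcal B$ be the set of all $q$ with $\|q\|_{W^{k,\infty}}\le M$. We give $\mathcal B$ the topology of locally uniform convergence. By the Arzelà–Ascoli theorem $\mathcal B$ is a compact metrizable space, and convergence in $\mathcal B$ implies locally uniform convergence of the derivatives of order at most $k-1$. The set $\mathcal B$ is invariant under the translations $q\mapsto q^y=q(\cdot+y)$.

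Put $N=m+n$ and
$$
P=\begin{bmatrix}I_m&0\\0&0\end{bmatrix},\qquad
J=\begin{bmatrix}I_m&0\\0&G\end{bmatrix},\qquad
Q=\begin{bmatrix}0&q\\-Gq^*&0\end{bmatrix}.
$$
Let $Y_q(x,\lambda)$ be the fundamental solution of the system of Krein type
$$
Y'=(i\lambda P+Q)Y,\qquad Y(0,\lambda)=I. \tag{2.1}
$$
A prime denotes differentiation in $x$. The function $Y_q$ is entire in $\lambda$ and has invertible values. For an $N\times N$ matrix function $F$ we write $F^\sharp(\lambda)=JF(\bar\lambda)^*J$. Then
$$
Q^\sharp=-Q,\qquad (F_1F_2)^\sharp=F_2^\sharp F_1^\sharp,\qquad \bar\partial(F^\sharp)=(\bar\partial F)^\sharp,
$$
where $\bar\partial=\partial/\partial\bar\lambda$. For $\rho\ge1$ put
$$
\Sigma=\{\lambda\in\mathbb C:\ |\lambda|\,|\operatorname{Im}\lambda|\le2\rho\}.
$$
We shall often use that
$$
|\operatorname{Im}\lambda|\le\sqrt{2\rho},\qquad |\operatorname{Im}(\lambda^2)|\le4\rho\qquad(\lambda\in\Sigma). \tag{2.2}
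$$

**Proposition 2.1.** *There exist $\rho\ge1$, $C>0$, and for each $q\in\mathcal B$ a continuously differentiable function $\Psi_q$ on $\mathbb C$, whose values are invertible $N\times N$ matrices, with the following properties.*

(a) *As $\lambda\to\infty$ we have $\Psi_q(\lambda)\to I$, and the right upper block of $\lambda\Psi_q(\lambda)^{-1}$ tends to $-iq(0)$.*

(b) *The function $R_q=\Psi_q^{-1}\bar\partial\Psi_q$ is jointly continuous in $(q,\lambda)$, vanishes outside $\Sigma$, and satisfies*
$$
R_q^\sharp=-R_q,\qquad \|R_q(\lambda)\|\le C(1+|\lambda|)^{-2s-1}. \tag{2.3}
$$

(c) *For each $y\in\mathbb R$ the matrix*
$$
E(\lambda)=\Psi_{q^y}(\lambda)^{-1}Y_q(y,\lambda)\Psi_q(\lambda)e^{-i\lambda yP} \tag{2.4}
$$
*tends to $I$ as $\lambda\to\infty$, and commutes with $P$ for $\lambda\notin\Sigma$.*

**Proof.** Call a matrix *off-diagonal* if its two diagonal blocks vanish. For an off-diagonal function $Z(x,\lambda)$ put
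$$
\mathcal E(Z)=Q+i\lambda[P,Z]-Z'-ZQZ .
$$
This function is again off-diagonal, and direct computation gives
$$
\mathcal E(-Z^\sharp)=-\mathcal E(Z)^\sharp, \tag{2.5}
$$
$$
(i\lambda P+Q)(I+Z)-Z'=(I+Z)(i\lambda P+QZ)+\mathcal E(Z). \tag{2.6}
$$
We solve the Riccati equation $\mathcal E(Z)=0$ first approximately, then exactly away from the real axis, and finally we patch the two solutions. All estimates are uniform in $x\in\mathbb R$ and $q\in\mathcal B$.

*Part 1.* The map $Z\mapsto[P,Z]$ is invertible on off-diagonal matrices. Define off-diagonal functions $Z_1,\dots,Z_{k-1}$ of $x$ by
$$
i[P,Z_1]=-Q,\qquad i[P,Z_{j+1}]=Z_j'+\sum_{l=1}^{j-1}Z_lQZ_{j-l}.
$$
Then $Z_j$ involves derivatives of $q$ of order at most $j-1$, and $Z_j^\sharp=-Z_j$ by induction. The right upper block of $Z_1$ is $iq$. Put $Z^\circ=\sum_{j=1}^{k-1}\lambda^{-j}Z_j$. The coefficients of $\lambda^0,\dots,\lambda^{2-k}$ in $\mathcal E(Z^\circ)$ vanish. Hence there is a constant $C_0$ such that
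$$
\|Z^\circ\|+\|(Z^\circ)'\|\le C_0|\lambda|^{-1},\qquad \|\mathcal E(Z^\circ)\|\le C_0|\lambda|^{1-k}\qquad(|\lambda|\ge1).
$$
We choose $\rho=4(M+C_0+1)^2$.

*Part 2.* Let $\Omega=\{\lambda:|\lambda|\,|\operatorname{Im}\lambda|>\rho\}$, and let $\lambda\in\Omega$. If $F$ is a bounded continuous off-diagonal function of $x$, then $X'-i\lambda[P,X]=F$ has a unique bounded off-diagonal solution $X=\mathcal L_\lambda F$. For $\operatorname{Im}\lambda>0$ its blocks are
$$
X_{12}(x)=\int_0^\infty e^{i\lambda r}F_{12}(x-r)\,dr,\qquad
X_{21}(x)=-\int_0^\infty e^{i\lambda r}F_{21}(x+r)\,dr,
$$
and for $\operatorname{Im}\lambda<0$ the upper limit $\infty$ is replaced by $-\infty$. In the supremum norm, $\|\mathcal L_\lambda\|\le|\operatorname{Im}\lambda|^{-1}\le|\lambda|/\rho$.

For bounded $X$ the equation $\mathcal E(Z^\circ+X)=0$ is equivalent to
$$
X=\mathcal L_\lambda\big(\mathcal E(Z^\circ)-Z^\circ QX-XQZ^\circ-XQX\big). \tag{2.7}
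$$
On the ball $\sup_x\|X\|\le|\lambda|^{-1}$ the right hand side has Lipschitz constant at most $2M(C_0+1)/\rho\le\frac12$. Its value at $X=0$ has norm at most $\frac12|\lambda|^{2-k}$. Thus (2.7) has a unique solution in this ball, and
$$
\|X\|\le|\lambda|^{2-k},\qquad \|X'\|=O(|\lambda|^{3-k})\qquad(\lambda\in\Omega). \tag{2.8}
$$
The iterates starting from $0$ are holomorphic in $\lambda\in\Omega$ and, by dominated convergence, jointly continuous in $(q,x,\lambda)$. They converge uniformly, so $X$ has the same properties. Uniqueness and (2.5) give $X^\sharp=-X$.

*Part 3.* Take a smooth $\chi:\mathbb R\to[0,1]$ which vanishes on $(-\infty,\frac32]$ and equals $1$ on $[2,\infty)$. For all $\lambda\in\mathbb C$ define
$$
Z=\chi\big(|\lambda|^2/\rho\big)Z^\circ+\chi\big(|\lambda|\,|\operatorname{Im}\lambda|/\rho\big)X .
$$
Then $Z^\sharp=-Z$ and $\|Z\|\le(C_0+1)/\sqrt\rho\le\frac12$. Outside $\Sigma$ both cut-off factors equal $1$, so there $Z$ is holomorphic and $\mathcal E(Z)=0$. The gradient of the first factor has compact support, and that of the second is $O(|\lambda|)$. By (2.8), as $\lambda\to\infty$ in $\mathbb C$,
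$$
Z=\lambda^{-1}Z_1+O(|\lambda|^{-2}),\qquad Z'=O(|\lambda|^{-1}),\qquad
\|\bar\partial Z\|+\|\mathcal E(Z)\|=O(|\lambda|^{3-k}). \tag{2.9}
$$

Let $\Lambda=(I-Z^2)^{-1/2}$ be given by the binomial series. This matrix is block diagonal. Put
$$
\Psi(x,\lambda)=(I+Z)\Lambda,\qquad \Psi_q(\lambda)=\Psi(0,\lambda).
$$
The construction commutes with translations, so $\Psi_{q^y}(\lambda)=\Psi(y,\lambda)$. We have $\Psi^\sharp=\Lambda(I-Z)=\Psi^{-1}$, and therefore
$$
R_q^\sharp=\bar\partial(\Psi_q^{-1})\,\Psi_q=-R_q .
$$
The matrix $\Psi$ is a holomorphic function of $Z$, and in $\bar\partial Z$ only the cut-off factors are differentiated. Since $3-k=-2s-1$, statement (a) and the rest of (b) follow from (2.9).

It remains to prove (c). By (2.6),
$$
(i\lambda P+Q)\Psi-\Psi'=\Psi(i\lambda P+\Delta),\qquad
\Delta=\Lambda^{-1}\big(QZ+(I+Z)^{-1}\mathcal E(Z)\big)\Lambda-\Lambda^{-1}\Lambda'.
$$
Here $\Delta=O(|\lambda|^{-1})$, and $\Delta$ is block diagonal for $\lambda\notin\Sigma$. The function $D(x)=e^{-i\lambda xP}\Psi(x,\lambda)^{-1}Y_q(x,\lambda)\Psi(0,\lambda)$ satisfies
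$$
D'=e^{-i\lambda xP}\Delta\,e^{i\lambda xP}D,\qquad D(0)=I.
$$
Outside $\Sigma$ the two exponentials cancel, and on $\Sigma$ they are bounded for $|x|\le|y|$, by (2.2). Hence $D(y)=I+O(|\lambda|^{-1})$ for fixed $y$, and $D(y)$ is block diagonal outside $\Sigma$. For the same reason these two properties pass to $E=e^{i\lambda yP}D(y)e^{-i\lambda yP}$. $\square$

## 3. The operator identity and the solution

Let $\sigma$ be planar Lebesgue measure divided by $\pi$, and let $\mathcal H=L^2(\Sigma,\sigma;\mathbb C^N)$. Functions on $\Sigma$ are extended by zero to $\mathbb C$. Put $w(\lambda)=(1+|\lambda|)^{-s-1/2}$ and $\varepsilon(\lambda)=\operatorname{sign}\operatorname{Im}\lambda$. The vertical sections of $\Sigma$ have length $O((1+|\operatorname{Re}\lambda|)^{-1})$, and hence
$$
(1+|\lambda|)^s\,w\in L^2(\Sigma,\sigma). \tag{3.1}
$$
For $q\in\mathcal B$ and non-real $\lambda\in\Sigma$ define
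$$
a(\lambda)=\begin{cases}w(\lambda)^{-1}R_q(\lambda),&\operatorname{Im}\lambda>0,\\ w(\lambda)J,&\operatorname{Im}\lambda<0,\end{cases}
\qquad b(\lambda)=\varepsilon(\lambda)\,a(\bar\lambda)^*J .
$$
Both functions are $O(w)$. In the upper half plane $b=wI$, and in the lower half plane $ab=-R_q^\sharp$. By (2.3), $ab=R_q$ in both. The variables $x$ and $t$ enter through
$$
\theta(\lambda)=\lambda x-\lambda^2t,\qquad \tilde a=e^{i\theta P}a,\qquad \tilde b=b\,e^{-i\theta P}.
$$
Again $\tilde b(\lambda)=\varepsilon(\lambda)\tilde a(\bar\lambda)^*J$. By (2.2), $\tilde a$ and $\tilde b$ are $O(w)$, uniformly in $q$ and locally uniformly in $(x,t)$.

Define $\Pi:\mathcal H\to\mathbb C^m\oplus\mathbb C^n$ by
$$
\Pi v=\begin{bmatrix}\Phi v\\ \Gamma v\end{bmatrix}=\int_\Sigma\tilde a\,v\,d\sigma .
$$
Note that $\Gamma$ does not depend on $(x,t)$. Finally, let $S=S_q(x,t)=S_0+K$, where
$$
(S_0v)(\lambda)=-i\varepsilon(\lambda)v(\bar\lambda),\qquad
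(Kv)(\lambda)=i\int_\Sigma\frac{\tilde a(\lambda)^*J\tilde a(\mu)}{\bar\lambda-\mu}\,v(\mu)\,d\sigma(\mu). \tag{3.2}
$$
One checks at once that $S_0=S_0^*=S_0^{-1}$. At the points where $S_q(x,t)$ is invertible we put
$$
u_q(x,t)=\Phi S^{-1}\Gamma^*G. \tag{3.3}
$$

**Theorem 3.1.** *Let $q\in\mathcal B$.*

(a) *The function $u_q$ satisfies the differential equation in (1.1) on the open set where it is defined.*

(b) *The operator $S_{q^y}(x,t)$ is invertible if and only if $S_q(x+y,t)$ is, and then $u_{q^y}(x,t)=u_q(x+y,t)$.*

(c) *For all $x$ the operator $S_q(x,0)$ is invertible, and $u_q(x,0)=q(x)$.*

The proof rests on three lemmas. Let $A$ be the operator of multiplication by $\lambda$ in $\mathcal H$, with its natural domain $\mathcal D$.

**Lemma 3.2.** *The operator $K$ is compact and selfadjoint, and it maps $\mathcal H$ into $\mathcal D$. For $j+2l\le s$ the derivatives $\partial_x^j\partial_t^l$ of $\Pi$ and $S$ exist and are norm continuous in $(q,x,t)\in\mathcal B\times\mathbb R^2$. Moreover,*
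$$
i\Phi_t+\Phi_{xx}=0,\qquad S_x=\Phi^*\Phi,\qquad S_t=i(\Phi^*\Phi_x-\Phi_x^*\Phi), \tag{3.4}
$$
*and on $\mathcal D$ we have*
$$
\Phi_x=i\Phi A,\qquad A^*S-SA=i\Pi^*J\Pi. \tag{3.5}
$$

**Proof.** The kernel of $K$ is hermitian, and its norm is at most $Cw(\lambda)w(\mu)/|\bar\lambda-\mu|$. Split it according to whether $|\bar\lambda-\mu|<\delta$ or not. By Schur's test the first part gives an operator of norm $O(\delta)$. The second part gives a Hilbert–Schmidt operator, which depends continuously on $(q,x,t)$ by dominated convergence. Hence $K$ is compact and norm continuous. The function $|\lambda|w$ is bounded and square integrable, so the same splitting shows that $K$ maps into $\mathcal D$.

The statements about $\Pi$ and $\Phi$ follow from (3.1) and dominated convergence. Next,
$$
\tilde a(\lambda)^*J\tilde a(\mu)=e^{i(\theta(\mu)-\theta(\bar\lambda))}a(\lambda)^*Pa(\mu)+a(\lambda)^*(J-P)a(\mu).
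$$
Thus the $x$- and $t$-derivatives of the kernel of $K$ are
$$
\tilde a(\lambda)^*P\tilde a(\mu)\qquad\text{and}\qquad-(\bar\lambda+\mu)\,\tilde a(\lambda)^*P\tilde a(\mu).
$$
These are the kernels of the norm continuous operator functions $\Phi^*\Phi$ and $i(\Phi^*\Phi_x-\Phi_x^*\Phi)$. Integrating in $x$ and in $t$ we obtain (3.4), and (3.4) yields the remaining derivatives of $S$.

Finally, $S_0$ preserves $\mathcal D$ and $A^*S_0=S_0A$, while the kernel of $A^*K-KA$ is $i\tilde a(\lambda)^*J\tilde a(\mu)$. This proves (3.5). $\square$

For $\xi\in\mathbb C^N$ let $\mathcal N_q(x,t;\xi)$ be the set of all entire $\mathbb C^N$-valued functions $h$ such that
$$
g:=e^{i\theta P}\Psi_q^{-1}h\ \to\ \xi\qquad(\lambda\to\infty). \tag{3.6}
$$
To an entire function $h$ we assign the function $v=b\Psi_q^{-1}h$ on $\Sigma$. This assignment is independent of $x$, $t$ and $\xi$. It is injective, because $b$ is invertible on the upper half of $\Sigma$.

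**Lemma 3.3.** *The map $h\mapsto v$ takes $\mathcal N_q(x,t;\xi)$ onto the set of solutions $v\in\mathcal H$ of*
$$
S_q(x,t)v=i\Pi^*J\xi. \tag{3.7}
$$
*For corresponding $g$ and $v$,*
$$
\lim_{\tau\to+\infty}i\tau\big(g(i\tau)-\xi\big)=-\Pi v. \tag{3.8}
$$

**Proof.** We use the Cauchy transform $(\mathcal Cf)(\lambda)=\int(\lambda-\mu)^{-1}f(\mu)\,d\sigma(\mu)$. It satisfies $\bar\partial\mathcal Cf=f$, and it maps $L^{4/3}$ into $L^4$ by the Hardy–Littlewood–Sobolev inequality. Since $1/\lambda\in L^{4/3}+L^4$, it maps $L^{4/3}\cap L^4$ into the continuous functions vanishing at infinity.

From $\tilde b(\bar\lambda)=-\varepsilon(\lambda)\tilde a(\lambda)^*J$ we get $Kv=S_0\big(\tilde b\,\mathcal C(\tilde av)\big)$ and $i\Pi^*J\xi=S_0(\tilde b\xi)$. Hence (3.7) is equivalent to
$$
v=\tilde b\,\big(\xi-\mathcal C(\tilde av)\big). \tag{3.9}
$$

Let $h\in\mathcal N_q(x,t;\xi)$. Then $g$ is bounded, $v=\tilde bg\in\mathcal H$, and
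$$
\bar\partial g=-e^{i\theta P}R_qe^{-i\theta P}g=-\tilde av .
$$
The function $\tilde av$ is bounded and integrable. By Weyl's lemma and Liouville's theorem,
$$
g=\xi-\mathcal C(\tilde av), \tag{3.10}
$$
and (3.9) follows.

Conversely, let $v\in\mathcal H$ satisfy (3.9), and define $g$ by (3.10). As $\tilde av\in L^1\cap L^2\subset L^{4/3}$, we have $g-\xi\in L^4$. Therefore $\tilde av=\tilde a\tilde bg\in L^4$ as well, so $g$ is continuous and tends to $\xi$. The equation $\bar\partial g=-\tilde a\tilde bg$ says that $h=\Psi_qe^{-i\theta P}g$ is entire. Thus $h\in\mathcal N_q(x,t;\xi)$, and $b\Psi_q^{-1}h=\tilde bg=v$.

For large $\tau$ we have $|i\tau/(i\tau-\mu)|\le2$ for all $\mu\in\Sigma$. So (3.8) follows from (3.10) by dominated convergence. $\square$

**Lemma 3.4.** *Multiplication by $Y_q(y,\cdot)$ maps $\mathcal N_q(x+y,t;\xi)$ bijectively onto $\mathcal N_{q^y}(x,t;\xi)$. The functions $g$ and $\hat g$ attached by (3.6) to $h$ and to its image satisfy $\hat g=Eg$ outside $\Sigma$.*

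**Proof.** Multiplication by $Y_q(y,\cdot)$ is a bijection of the space of entire vector functions. With $\theta=\lambda x-\lambda^2t$ we have
$$
g=e^{i\theta P}e^{i\lambda yP}\Psi_q^{-1}h,\qquad \hat g=e^{i\theta P}\Psi_{q^y}^{-1}Y_q(y,\cdot)h .
$$
By (2.4), $\hat g=e^{i\theta P}Ee^{-i\theta P}g$. The matrix $e^{i\theta P}Ee^{-i\theta P}$ equals $E$ outside $\Sigma$, and it tends to $I$ at infinity, by Proposition 2.1(c) and (2.2). Hence $g\to\xi$ if and only if $\hat g\to\xi$. $\square$

**Proof of Theorem 3.1.** *Part 1.* We prove (a) by a computation familiar from the theory of Darboux transformations (cf. [18]). Put $\varphi=\Phi S^{-1}$ and $\omega=\varphi\Phi^*=\omega^*$. Differentiating $\varphi S=\Phi$ and using (3.4), we get
$$
\begin{aligned}
\varphi_{xx}S+\varphi_x\Phi^*\Phi+\omega_x\Phi+\omega\Phi_x&=\Phi_{xx},\\
i\varphi_tS+\varphi\Phi_x^*\Phi-\omega\Phi_x&=i\Phi_t .
\end{aligned}
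$$
Adding these equations gives $i\varphi_t+\varphi_{xx}+2\omega_x\varphi=0$. Since $\Gamma$ is constant, $u=\varphi\Gamma^*G$ satisfies
$$
iu_t+u_{xx}+2\omega_xu=0.
$$

It remains to compute $\omega_x$. Put $V=S^{-1}\Phi^*=\varphi^*$. From $V=S_0(\Phi^*-KV)$ we see that the range of $V$ lies in $\mathcal D$. By (3.4) and (3.5),
$$
\begin{aligned}
\omega_x&=\Phi_xV+(\Phi_xV)^*-\omega^2=-iV^*(A^*S-SA)V-\omega^2\\
&=V^*(\Phi^*\Phi+\Gamma^*G\Gamma)V-\omega^2=V^*\Gamma^*G\Gamma V=uGu^*.
\end{aligned}
$$

*Part 2.* As $K$ is compact, $S$ is invertible if and only if it is injective. By Lemma 3.3 this means that $\mathcal N_q(x,t;0)=\{0\}$. So Lemma 3.4 gives the first statement in (b).

Assume that $S$ is invertible, and take $\xi=(0,\zeta)$ with $\zeta\in\mathbb C^n$. The solution of (3.7) is $v=iS^{-1}\Gamma^*G\zeta$. If $g_1$ denotes the upper block of $g$, then (3.8) gives
$$
\lim_{\tau\to+\infty}i\tau\,g_1(i\tau)=-i\,u_q(x,t)\zeta. \tag{3.11}
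$$
For large $\tau$ the matrix $E(i\tau)$ is block diagonal, and it tends to $I$. Hence the limit in (3.11) is the same for the two functions $g$ and $\hat g$ in Lemma 3.4. This proves (b).

By Proposition 2.1(a) and Liouville's theorem, $\mathcal N_q(0,0;\xi)$ consists of the constant function $\xi$. Thus $S_q(0,0)$ is invertible, and (3.11) with $g=\Psi_q^{-1}\xi$ gives $u_q(0,0)=q(0)$. Applying this to the translates of $q$ and using (b), we obtain (c). $\square$

## 4. Monotone families of selfadjoint operators

This section is independent of the previous ones. Let $S_0=S_0^*=S_0^{-1}$ act on a separable Hilbert space, and let
$$
S(x,t)=S_0+K(x,t),\qquad |x|\le L,\quad 0\le t\le T,
$$
where $L,T>0$ and the operators $K(x,t)$ are compact and selfadjoint. We assume that $S$ and $S_x$ are norm continuous, and that $S_x\ge0$.

**Proposition 4.1.** *Assume that $S(x,t)$ is invertible whenever $t<T$, and that $S(0,T)$ is not invertible. Then there is a vector $v\ne0$ such that $S(x,T)v=0$ either for all $x\in[-L,0]$ or for all $x\in[0,L]$.*

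**Proof.** *Part 1.* We pass to matrices. The operators $K(x,t)$ form a norm compact set of compact operators. Hence there is an orthogonal projection $\pi$ of finite rank, commuting with $S_0$, such that $\|(I-\pi)K(x,t)\|\le\frac12$ for all $(x,t)$. Write $S$ in block form with respect to the range and the kernel of $\pi$. The block $S_{22}$ is always invertible. Put
$$
\widehat S=S_{11}-S_{12}S_{22}^{-1}S_{21},\qquad U=\begin{bmatrix}I\\-S_{22}^{-1}S_{21}\end{bmatrix}.
$$
The hermitian matrix $\widehat S$ is invertible exactly when $S$ is, and
$$
SU=\begin{bmatrix}\widehat S\\0\end{bmatrix},\qquad \widehat S=U^*SU. \tag{4.1}
$$
The first block of $U_x$ is zero, so $U_x^*SU=0$. It follows that
$$
\widehat S_x=U^*S_xU\ge0. \tag{4.2}
$$

*Part 2.* Let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $\widehat S$. They are continuous in $(x,t)$ and nondecreasing in $x$. Choose $j$ with $\mu_j(0,T)=0$. The function $\mu_j$ has no zeros on the connected set $[-L,L]\times[0,T)$, so its sign there is constant. Replacing $S(x,t)$ by $-S(-x,t)$ if necessary, we may assume that it is positive. From now on $t=T$, and we omit this variable. We have
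$$
0\le\mu_j(-L)\le\mu_j(0)=0 .
$$
Thus $\widehat S(0)$ has a nonpositive spectral subspace of dimension at least $j$, and $\widehat S(-L)$ has a nonnegative spectral subspace of dimension at least $d-j+1$. These subspaces contain a common vector $\xi\ne0$, and
$$
0\le\langle\widehat S(-L)\xi,\xi\rangle\le\langle\widehat S(0)\xi,\xi\rangle\le0. \tag{4.3}
$$
Since $\xi$ lies in the nonpositive spectral subspace of $\widehat S(0)$, this implies $\widehat S(0)\xi=0$.

Put $v(x)=U(x)\xi$. By (4.2) and (4.3), $\langle S_xv,v\rangle=0$ on $[-L,0]$, and hence $S_xv=0$ there. Then $\widehat S_x\xi=0$, so $\widehat S(x)\xi=0$ on $[-L,0]$. By (4.1), $S(x)v(x)=0$ on this interval. Differentiating, we get $Sv_x=0$. The first block of $v_x$ is zero and $S_{22}$ is invertible, so $v_x=0$. Thus $v$ is a constant nonzero vector with the required property. $\square$

## 5. Global invertibility

We return to the operators $S_q(x,t)$ of Section 3.

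**Theorem 5.1.** *The operator $S_q(x,t)$ is invertible for all $q\in\mathcal B$ and all $(x,t)\in\mathbb R^2$.*

We first exclude kernel vectors that are common to all $x$.

**Lemma 5.2.** *Let $q\in\mathcal B$ and $T\in\mathbb R$. If $S_q(x,T)v=0$ for all $x\in\mathbb R$, then $v=0$.*

**Proof.** By Lemma 3.3 and the injectivity of $h\mapsto v$, the vector $v$ comes from a single entire function $h$ which belongs to $\mathcal N_q(x,T;0)$ for every $x$. Put $g=e^{-i\lambda^2TP}\Psi_q^{-1}h$, and let $g_1$ be the upper block of $g$. Then $g$ tends to $0$ at infinity and is holomorphic outside $\Sigma$. For every real $x$ the function $e^{i\lambda x}g_1(\lambda)$ is bounded on $\mathbb C$.

Fix $c>\sqrt{2\rho}$. For $r>0$ the function $e^{-i\lambda r}g_1$ is bounded and holomorphic in the half plane $\operatorname{Im}\lambda\ge c$. The Phragmén–Lindelöf theorem gives
$$
\|g_1(\lambda)\|\le e^{-r(\operatorname{Im}\lambda-c)}\sup_{\mathbb C}\|g_1\|,\qquad\operatorname{Im}\lambda\ge c.
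$$
Letting $r\to\infty$, we find that $g_1=0$ for $\operatorname{Im}\lambda>c$. In the same way $g_1=0$ for $\operatorname{Im}\lambda<-c$. Each of the two components of $\mathbb C\setminus\Sigma$ contains one of these half planes, so $g_1=0$ outside $\Sigma$.

Consequently, $\Psi_q^{-1}h=e^{i\lambda^2TP}g$ coincides with $g$ outside $\Sigma$. On $\Sigma$ it is $O(\|g\|)$, by (2.2). Hence $h$ tends to $0$ at infinity, and Liouville's theorem gives $h=0$. $\square$

**Proof of Theorem 5.1.** We consider $t\ge0$; negative times are treated in the same way. By Theorem 3.1(b) it suffices to show that the set
$$
\{(q,t)\in\mathcal B\times[0,\infty):\ S_q(0,t)\text{ is not invertible}\}
$$
is empty. Suppose it is not. The set is closed and $\mathcal B$ is compact, so it contains a point $(q,T)$ with $T$ minimal. By Theorem 3.1(c), $T>0$. All translates of $q$ lie in $\mathcal B$, so by Theorem 3.1(b) the operator $S_q(x,t)$ is invertible for all $x\in\mathbb R$ and $0\le t<T$.

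According to (3.4), $\partial_xS_q=\Phi^*\Phi\ge0$. We apply Proposition 4.1 with $L=2\nu$, for $\nu=1,2,\dots$. It gives a point $y_\nu\in\{-\nu,\nu\}$ such that the operators $S_q(x+y_\nu,T)$, $|x|\le\nu$, have a common nonzero kernel vector. By Lemma 3.3 this vector comes from an entire function $h_\nu\ne0$ which lies in all the spaces $\mathcal N_q(x+y_\nu,T;0)$, $|x|\le\nu$.

Put $q_\nu=q^{y_\nu}$. By Lemma 3.4, the function $Y_q(y_\nu,\cdot)h_\nu$ lies in all the spaces $\mathcal N_{q_\nu}(x,T;0)$, $|x|\le\nu$. Using Lemma 3.3 again, we obtain vectors $v_\nu\in\mathcal H$ with
$$
\|v_\nu\|=1,\qquad S_{q_\nu}(x,T)v_\nu=0\quad(|x|\le\nu). \tag{5.1}
$$

Along a subsequence, $q_\nu$ converges to some $p\in\mathcal B$. By Lemma 3.2, $S_{q_\nu}(x,T)\to S_p(x,T)$ in norm for every $x$. Write $S_p(0,T)=S_0+K$. Then $v_\nu+S_0Kv_\nu\to0$. Since $K$ is compact, a further subsequence of $v_\nu$ converges in norm to a unit vector $v$. By (5.1), $S_p(x,T)v=0$ for all $x\in\mathbb R$. This contradicts Lemma 5.2. $\square$

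**Proof of Theorem 1.1.** *Part 1. Existence and bounds.* Let $q\in\mathcal B$. By Theorems 3.1 and 5.1, the function $u_q$ is defined on $\mathbb R^2$ and solves (1.1). By Lemma 3.2, its derivatives $\partial_x^j\partial_t^lu_q$ with $j+2l\le s$ are continuous in $(q,x,t)$. Theorem 3.1(b) gives
$$
(\partial_x^j\partial_t^lu_q)(y,t)=(\partial_x^j\partial_t^lu_{q^y})(0,t).
$$
For $|t|\le T$ the right hand side is a value of a continuous function on the compact space $\mathcal B\times[-T,T]$. This proves the stated bounds. The case $s=2$ yields a bounded solution for each $q\in W^{8,\infty}$.

*Part 2. Uniqueness.* Let $\mathcal X$ be the Hilbert space of scalar functions $f$ with $f,f',xf\in L^2(\mathbb R)$. It is continuously embedded in $L^1$, and the Schwartz functions are dense in it. The operators $e^{it\partial_x^2}$ are bounded on $\mathcal X$, locally uniformly in $t$, because $xe^{it\partial_x^2}=e^{it\partial_x^2}(x-2it\partial_x)$. Complex conjugation and multiplication by a function in $W^{1,\infty}$ are also bounded on $\mathcal X$. For a bounded matrix function $z$ put
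$$
\|z\|_*=\sup\Big\{\Big\|\int zf\,dx\Big\|:\ \|f\|_{\mathcal X}\le1\Big\}\le C\|z\|_\infty .
$$

Now let $z$ be the difference of two bounded solutions with the same data. Then $iz_t+z_{xx}=F$, where the entries of $F$ are linear combinations of the entries of $z$ and their conjugates. On a compact time interval the coefficients are bounded in $W^{1,\infty}$, so $\|F(t)\|_*\le C\|z(t)\|_*$. For a Schwartz function $f$, integration by parts gives
$$
\int z(t)f\,dx=-i\int_0^t\!\!\int F(\tau)\,e^{i(t-\tau)\partial_x^2}f\,dx\,d\tau .
$$
Hence $\|z(t)\|_*\le C\big|\int_0^t\|z(\tau)\|_*\,d\tau\big|$, and $z=0$ by Gronwall's lemma. This argument applies on any time interval containing $0$, and for any $G$ and $H$.

*Part 3. Almost periodicity.* Fix $t$ and $\epsilon>0$. The function $p\mapsto u_p(0,t)$ is uniformly continuous on $\mathcal B$. Hence there is $\delta>0$ such that $\|u_{p_1}(0,t)-u_{p_2}(0,t)\|\le\epsilon$ whenever $p_1,p_2\in\mathcal B$ and $\|p_1-p_2\|_\infty\le\delta$. Taking $p_1=q^{x+y}$ and $p_2=q^x$, we see that each $\delta$-almost period $y$ of $q$ is an $\epsilon$-almost period of $u_q(\cdot,t)$. $\square$

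## 6. Blow-up when both matrices are indefinite

For a general signature matrix $H$, the second identity in (3.4) would read $S_x=\Phi^*H\Phi$, so monotonicity is lost when $H$ is indefinite. If $G$ is indefinite too, then (1.1) contains the scalar system without hermitian reduction (cf. [20]). The example below is obtained by applying the classical Toda shift of that system (see [11]; it is a Schlesinger transformation in the sense of [7]) to a solution of the linear equation.

**Proof of Theorem 1.2.** After congruences we may assume that
$$
G=\kappa\oplus G_1,\qquad H=\kappa\oplus H_1,\qquad \kappa=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
$$
Let the left upper $2\times2$ block of $u$ be $\operatorname{diag}(\alpha,\bar\beta)$, and let all other entries be zero. The equation in (1.1) becomes
$$
i\alpha_t+\alpha_{xx}+2\alpha^2\beta=0,\qquad -i\beta_t+\beta_{xx}+2\alpha\beta^2=0. \tag{6.1}
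$$
Let $z=e^\ell$ be a solution of $iz_t+z_{xx}=0$ without zeros, so that $i\ell_t+\ell_{xx}+\ell_x^2=0$. Put $\alpha=z\ell_{xx}$ and $\beta=1/z$. Then $\alpha\beta=\ell_{xx}$, and
$$
\begin{aligned}
-i\beta_t+\beta_{xx}&=(i\ell_t-\ell_{xx}+\ell_x^2)\beta=-2\ell_{xx}\beta,\\
i\alpha_t+\alpha_{xx}&=z\,(i\ell_{xxt}+2\ell_x\ell_{xxx}+\ell_{xxxx})=-2z\ell_{xx}^2=-2\ell_{xx}\alpha .
\end{aligned}
$$
Thus (6.1) holds. Now take
$$
z(x,t)=1+2ie^{-it}\cos x=1+2\sin t\cos x+2i\cos t\cos x .
$$
For $|t|<\pi/2$ the imaginary part of $z$ vanishes only where $\cos x=0$, and there $z=1$. So we obtain a bounded solution on $|t|<\pi/2$ which is real analytic and $2\pi$-periodic in $x$. By the uniqueness argument in Section 5 it is the only bounded solution with these data. Since $z(2\pi/3,\pi/2)=0$, the entry $\bar\beta$ is unbounded as $t\to\pi/2$. $\square$
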